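# On the Coulomb interaction generated by photons between two electrons in 1+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lorentz-covariant contact model of a photon between two massive Dirac particles in one space dimension is solved exactly, together with its extension to any number of photons and to arbitrary masses. All bound states are found, and their masses obey a relativistic Balmer formula. There is no singular continuous spectrum, scattering is asymptotically complete, and the scattering matrix is that of the Coulomb problem with relative velocity replaced by relative rapidity. The effective product of the two charges is a quantum number, which the phases in the contact boundary conditions determine modulo $\pi$.

## 1 Introduction

> *… that one body may act upon another at a distance through a vacuum, without the mediation of anything else, by and through which their action and force may be conveyed from one to another, is to me so great an absurdity …*
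>
> **I. Newton,** *letter to R. Bentley (1693)*

In quantum electrodynamics the mediation that Newton asked for is supplied by a quantized field. One may ask whether a fixed, finite number of photons could supply it instead, in a relativistic quantum mechanics whose only interactions are collisions.

In one space dimension this question can be made precise. Kiessling, Lienert and Tahvildar-Zadeh [KLT] coupled the photon wave equation of [KT] to the Dirac equation through a contact boundary condition of the type introduced in [Li, LN]. Frolov, Leigh and Tahvildar-Zadeh [FLT] placed such a photon between two electrons. They showed that the dynamics is well posed and is given by a convergent sum over the number of bounces. They left open which interaction between the electrons results, and conjectured that the phases $\theta_1,\theta_2$ in their boundary conditions are related to an effective charge [FLT, Section 6].

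The corresponding problem for classical point particles has been solved. Artigue [Ar] treated a mirror-symmetric system, and Ee, Kim and Lee [EKL] treated one massless particle between two arbitrary masses. They found that a round trip acts on a light-cone momentum by a Möbius map, that the motion is bounded when this map is elliptic, and that the energy of the mediator obeys a $1/r$ law whose coefficient is set by the initial data.

In this paper we solve the quantum problem, for any number $K\ge1$ of photons between the electrons. The model of [FLT] is the case $K=1$, $m_1=m_2$. Put $\Theta=\theta_1+\theta_2$. Theorem 5.1 gives the precise form of the following statement.

**Main Result:** *The bound states of the system have the masses*

$$M^2=m_1^2+m_2^2+2m_1m_2\cos\frac{\alpha}{N},\qquad \alpha\in\frac{K\Theta}{2}+\pi\mathbb Z,\quad N\in\frac K2+\mathbb N_0,\quad 0<|\alpha|<\pi N. \tag{1.1}$$

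*They span the spectral subspace $(m_1-m_2)^2<M^2<(m_1+m_2)^2$. Its orthogonal complement is spanned by scattering states, which split into elastic channels $(\alpha,\ell)$. Up to a constant phase, the scattering matrix in such a channel at relative rapidity $\chi$ is*

$$\frac{\Gamma(\ell+K/2-i\alpha/\chi)}{\Gamma(\ell+K/2+i\alpha/\chi)}. \tag{1.2}$$

**Remark 1.1.** These formulas identify the force and the charge. With $\mu$ the reduced mass, (1.1) gives

$$M=m_1+m_2-\frac{\mu\alpha^2}{2N^2}+O(\alpha^4/N^4).$$

This is Balmer's formula for the potential $-\alpha/r$ in $K+1$ dimensions. Likewise (1.2) is the partial-wave amplitude of that potential, with velocity replaced by rapidity. For two photons one obtains the familiar three-dimensional formulas, though with different multiplicities.

Thus $-\alpha$ is the effective product of the charges. It has a simple meaning: between *fixed* mirrors with phases $\theta_1,\theta_2$ at distance $L$, the possible total energies of $K$ photons are exactly the numbers $-\alpha/L$. The photon equation has solutions of both signs of frequency, which is why both attraction and repulsion occur.

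**Remark 1.2.** We show that one collision cycle is described by a unitary representation of $SL(2,\mathbb R)$ applied to the Möbius map of [Ar, EKL]. The spectral measure is then recovered from this operator by the method of Clark measures and Weyl functions [Cl, BHS]. Several other ideas have precedents. Integrals of plane waves solve the nonrelativistic problem of three impenetrable particles [MH]. Light-cone momenta were used for a recoiling mirror in [CV]. The group theory of the Coulomb problem is classical [BI], and logarithmic phases in scattering theory go back to [Do].

The paper is organized as follows. Section 2 collects the harmonic analysis we need. Section 3 defines the system. Section 4 constructs a complete set of plane waves for one electron and several photons. Section 5 joins these to the second electron and proves the main result. Section 6 lists open questions.

## 2 Preliminaries

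Planck's constant $\hbar$ and the speed of light are set to one. Inner products are antilinear in the first argument, and $\mathbb C_+$ is the open upper half-plane. A set of vectors is *total* if its span is dense.

### 2.1 Exponentials and $SL(2,\mathbb R)$

For $c\in\mathbb C_+^n$ let $e(c)\in L^2(\mathbb R_+^n)$ be the function $y\mapsto e^{ic\cdot y/2}$. Then

$$\langle e(c'),e(c)\rangle=\prod_j\frac{2i}{c_j-\overline{c_j'}}. \tag{2.1}$$

By uniqueness for the Laplace transform, the $e(c)$ are total when $c$ ranges over any nonempty open set.

Let $g\in SL(2,\mathbb R)$ act on $\mathbb C_+$ by Möbius maps, and put $J(g,c)=g_{21}c+g_{22}$. By (2.1),

$$\rho(g)e(c)=J(g,c)^{-1}e(gc) \tag{2.2}$$

defines a unitary representation on $L^2(\mathbb R_+)$, with $\rho(-1)=-1$. The translation $c\mapsto c+b$ acts as multiplication by $e^{iby/2}$. For

$$a_t=\begin{pmatrix}e^{-t}&0\\0&e^{t}\end{pmatrix},\qquad k_t=\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix},$$

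we have

$$(\rho(a_t)h)(y)=e^{-t}h(e^{-2t}y),\qquad \rho(k_t)l_n=e^{-i(2n+1)t}l_n. \tag{2.3}$$

Here $l_n(y)=L_n(y)e^{-y/2}$ is the Laguerre basis. The second identity follows from the generating function

$$e(c)=(1-w)\sum_{n\ge0}w^nl_n,\qquad w=\frac{c-i}{c+i}. \tag{2.4}$$

The operator $W=i\rho(k_{\pi/2})$ satisfies $We(c)=(i/c)\,e(-1/c)$ and $Wl_n=(-1)^nl_n$.

### 2.2 Harmonic polynomials and the Mellin transform

Let $\mathcal K=L^2(\mathbb R_+^K)$, with variables $y_0,\dots,y_{K-1}$, and write $|y|=\sum y_j$. Let $C$ be the cyclic shift

$$C(h_0\otimes\dots\otimes h_{K-1})=h_1\otimes\dots\otimes h_{K-1}\otimes h_0 .$$

Let $\mathcal D\subset\mathcal K$ be the span of the $e(c)$ and their derivatives in $c$. It is invariant under $C$, and under $\rho(g)$ acting in any one variable. By Cauchy's formula, estimates that are locally uniform in $c$ pass to derivatives in $c$. We use this without further comment.

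Let $\Delta=\{\omega\in\mathbb R_+^K:|\omega|=1\}$, with the measure for which $y=\lambda\omega$ gives $dy=\lambda^{K-1}d\lambda\,d\omega$. Let $\mathcal Y_\ell$ be the space of homogeneous polynomials $f(y)$ of degree $\ell$ for which $f(|w_0|^2,\dots,|w_{K-1}|^2)$ is harmonic on $\mathbb C^K$. If $K=1$, only $\mathcal Y_0=\mathbb C$ is nonzero.

For $N\in K/2+\mathbb N_0$, let $\mathcal E_N$ be the span of the products $l_{n_0}\otimes\dots\otimes l_{n_{K-1}}$ with $\sum n_j=N-K/2$. We use the standard decompositions of spherical harmonics and of harmonic oscillator eigenspaces on $\mathbb C^K=\mathbb R^{2K}$ (see [Th]). Restricted to functions of $y_j=|w_j|^2$, they give the orthogonal sums

$$L^2(\Delta)=\bigoplus_{\ell\ge0}\mathcal Y_\ell,\qquad \mathcal E_N=\bigoplus_{\ell+n=N-K/2}\Big\{f(y)L_n^{(2\ell+K-1)}(|y|)e^{-|y|/2}:f\in\mathcal Y_\ell\Big\}. \tag{2.5}$$

The shift $C$ preserves each summand. For $f\in\mathcal Y_\ell$, the function $f(y)e^{-|y|/2}$ lies in $\mathcal E_{\ell+K/2}$, so it is an eigenvector of $W^{\otimes K}$ with eigenvalue $(-1)^\ell$.

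The Mellin transform

$$\widetilde h(\eta)(\omega)=(2\pi)^{-1/2}\int_0^\infty\lambda^{K/2-i\eta}h(\lambda\omega)\frac{d\lambda}{\lambda}$$

is unitary from $\mathcal K$ onto $L^2(\mathbb R;L^2(\Delta))$. It commutes with $C$ and turns $\rho(a_t)^{\otimes K}$ into multiplication by $e^{-2it\eta}$. Moreover,

$$\widetilde{e(d)}(\eta)(\omega)=(2\pi)^{-1/2}\,\Gamma(K/2-i\eta)\,(-i\,d\cdot\omega/2)^{-K/2+i\eta}. \tag{2.6}$$

By Stirling's formula this decays exponentially in $\eta$, locally uniformly in $d\in\mathbb C_+^K$.

## 3 The $(K+2)$-Body El-Ph-El System

### 3.1 The wave equation and the boundary conditions

As in the main theorem of [FLT], we work at equal times, in the frame that defines the photon probability current. The particles have positions $s_0<s_1<\dots<s_{K+1}$. Particles $0$ and $K+1$ are the electrons, with masses $m_1,m_2>0$, and the others are photons.

The wave function has components $\psi_\varsigma$, with $\varsigma\in\{-,+\}^{K+2}$. The sign $\varsigma_j=-$ means that particle $j$ moves to the right. With $\beta_j$ the matrix that flips $\varsigma_j$, the Hamiltonian is

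$$H=\sum_{j=0}^{K+1}i\varsigma_j\partial_{s_j}+m_1\beta_0+m_2\beta_{K+1}. \tag{3.1}$$

On the wall $s_j=s_{j+1}$ we impose

$$\psi_{\dots+-\dots}=e^{i\vartheta_j}\psi_{\dots-+\dots}, \tag{3.2}$$

where the displayed signs are $\varsigma_j,\varsigma_{j+1}$. Here $\vartheta_0=\theta_1$, $\vartheta_K=\theta_2$, and $\vartheta_j=0$ otherwise. The conditions with $0<j<K$ say that the photons are bosons that do not interact with one another.

The domain of $H$ consists of the $L^2$ functions for which (3.1), taken in the sense of distributions, is in $L^2$ and (3.2) holds. Each component of such a function is absolutely continuous on almost every characteristic segment, and (3.2) refers to the limits at the ends of these segments. For $K=1$ and $m_1=m_2$ this is the operator $\tilde H$ of [FLT].

Multiply $\psi_\varsigma$ by $e^{-i\theta_1}$ once for each right-moving photon. This leaves (3.1) unchanged and gives $\vartheta_K=\Theta$, with all other phases zero. We use this gauge from now on.

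Introduce the gaps $x_j=s_{j+1}-s_j$ and the electron separation $L=\sum_{j=0}^Kx_j$. Let

$$\mathcal H_n=L^2\big(\mathbb R_+^{n+1};\mathbb C^{2^{n+1}}\big),$$

with variables $x_0,\dots,x_n$ and indices $\varsigma_0,\dots,\varsigma_n$. A Fourier transform in $s_{K+1}$ at fixed gaps writes $H$ as a direct integral of operators $H_p$, where $p$ is the total momentum. The operator $H_p$ acts in $\mathcal H=\mathcal H_K\otimes\mathbb C^2$ by

$$\tau=\sum_{j=0}^Ki(\varsigma_{j+1}-\varsigma_j)\partial_{x_j}-p\,\varsigma_{K+1}+m_1\beta_0+m_2\beta_{K+1}, \tag{3.3}$$

with the boundary conditions (3.2). We fix $p\in\mathbb R$.

### 3.2 Probability flux and self-adjointness

Let $D_{\max}$ consist of those $\psi\in\mathcal H$ with $\tau\psi\in\mathcal H$ that satisfy (3.2) for all $j<K$. On the remaining wall put

$$\psi^{\rm out}=\psi_{\dots+-}\big|_{x_K=0},\qquad \psi^{\rm in}=e^{i\Theta}\psi_{\dots-+}\big|_{x_K=0}.$$

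**Lemma 3.1.** *The operator $\tau$ is closed on $D_{\max}$. The maps $\psi\mapsto\psi^{\rm out},\psi^{\rm in}$ are bounded from the graph norm to $\mathcal H_{K-1}$, and*

$$\langle\psi,\tau\psi'\rangle-\langle\tau\psi,\psi'\rangle=2i\big(\langle\psi^{\rm out},\psi'^{\,\rm out}\rangle-\langle\psi^{\rm in},\psi'^{\,\rm in}\rangle\big). \tag{3.4}$$

*The operator $H_p$, which is the restriction of $\tau$ to $\{\psi^{\rm out}=\psi^{\rm in}\}$, is self-adjoint.*

*Proof.* The last three terms of (3.3) are bounded and symmetric, so we may drop them. The first term vanishes on the two components in which all signs agree.

View any other configuration $(x,\varsigma)$ as a set of right-movers and left-movers on a line, modulo translation. Let $\xi$ be the position of the last right-mover minus that of the last left-mover. Sliding all right-movers by $-\xi$ produces a point $(x_0,\dots,x_{K-1};\varsigma_0,\dots,\varsigma_{K-1})$ of the wall $x_K=0$.

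Up to null sets, the configuration corresponds bijectively to the pair formed by $\xi$ and this point. The correspondence and its inverse are piecewise linear with integer coefficients, so it preserves measure. These components therefore form the space $L^2(\mathbb R_\xi;\mathcal H_{K-1})$, on which the first term of (3.3) is $-2i\partial_\xi$.

As $\xi$ varies, each meeting of a right-mover with a left-mover is the crossing of a wall. The wall $j=K$ is crossed exactly at $\xi=0$. At the other crossings, (3.2) says that $\psi$ is continuous in $\xi$. Hence this part of $D_{\max}$ is $H^1(\mathbb R\setminus\{0\};\mathcal H_{K-1})$, with $\psi^{\rm out}=\psi(0^+)$ and $\psi^{\rm in}=e^{i\Theta}\psi(0^-)$. All the assertions are now elementary properties of $-2i\partial_\xi$. ∎

## 4 Plane waves for one electron and $n$ photons

For $c\in\mathbb C_+$ put $\hat c=-m_1^2/c\in\mathbb C_+$. Given $\varsigma_0,\dots,\varsigma_n$, let $\nu_j$ be the number of indices $k$ with $j<k\le n$ and $\varsigma_k=-$. For $c=(c_0,\dots,c_n)\in\mathbb C_+^{n+1}$ define $\Phi_n(c)\in\mathcal H_n$ by

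$$\Phi_n(c)_\varsigma(x)=\Big(\prod_{0\le k<\nu_{-1}}\frac{m_1}{c_k}\Big)\exp\Big(\frac i2\sum_{j=0}^n(\hat c_{\nu_j}+c_{\nu_j+j})x_j\Big). \tag{4.1}$$

The numbers $-\hat c_{\nu_j}$ and $c_{\nu_j+j}$ are the total light-cone momenta of particles $0,\dots,j$. Equivalently, with $\Phi_{-1}=1$,

$$\Phi_n(c)=e^{i(\hat c_0+c_n)x_n/2}\begin{cases}\Phi_{n-1}(c_0,\dots,c_{n-1}),&\varsigma_n=+,\\[2pt] (m_1/c_0)\,\Phi_{n-1}(c_1,\dots,c_n),&\varsigma_n=-.\end{cases} \tag{4.2}$$

**Lemma 4.1.** *The function $\Phi_n(c)$ satisfies (3.2), with phase zero, on the walls $j<n$. It is an eigenfunction, with eigenvalue $(c_n-\hat c_0)/2$, of*

$$\tau_n=\sum_{j<n}i(\varsigma_{j+1}-\varsigma_j)\partial_{x_j}-i\varsigma_n\partial_{x_n}+m_1\beta_0 .$$

*Proof.* For $n=0$ the spinor is $(\psi_-,\psi_+)=(m_1/c_0,1)$, and the eigenvalue equation follows from $c_0\hat c_0=-m_1^2$.

Let $n\ge1$. The walls $j<n-1$ are covered by induction. On $x_{n-1}=0$, the components with $(\varsigma_{n-1},\varsigma_n)=(+,-)$ and $(-,+)$ both equal

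$$e^{i(\hat c_0+c_n)x_n/2}(m_1/c_0)\,\Phi_{n-2}(c_1,\dots,c_{n-1}).$$

Finally, $\tau_n=\tau_{n-1}+i\varsigma_n(\partial_{x_{n-1}}-\partial_{x_n})$. By (4.2), twice the eigenvalue is

$$(c_{n-1}-\hat c_0)-(c_{n-1}+\hat c_0)+(c_n+\hat c_0)\quad\text{if }\varsigma_n=+,$$

$$(c_n-\hat c_1)+(c_n+\hat c_1)-(c_n+\hat c_0)\quad\text{if }\varsigma_n=-.$$

Both expressions equal $c_n-\hat c_0$. ∎

**Proposition 4.2.** *The map $e(c)\mapsto\Phi_n(c)$ extends to a unitary operator $V_n:L^2(\mathbb R_+^{n+1})\to\mathcal H_n$.*

*Proof.* Let $n=0$. The identity

$$c+\hat c-\overline{c'+\hat c'}=(c-\overline{c'})\big(1+m_1^2/(c\,\overline{c'})\big)$$

shows that the $\Phi_0(c)$ have the inner products (2.1). For $c\ne im_1$, the vectors $\Phi_0(c)$ and $\Phi_0(\hat c)$ span $e(c+\hat c)\otimes\mathbb C^2$. So the $\Phi_0(c)$ are total.

Let $n\ge1$, and write $x=x_n$. Applying $V_{n-1}^{-1}$ to the two lines of (4.2) gives two functions of $(x,y)\in\mathbb R_+\times\mathbb R_+^n$:

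$$e^{i(\hat c_0+c_n)x/2}\,e(c_0,\dots,c_{n-1})(y),\qquad \frac{m_1}{c_0}\,e^{i(\hat c_0+c_n)x/2}\,e(c_1,\dots,c_n)(y).$$

The operator $W_1e(c)=(m_1/c)\,e(\hat c)$ is of the form (2.2), hence unitary. Apply it to the variable $y_0$ of the first function. With $h=(W_1\otimes1\otimes\dots\otimes1)e(c)$, the two functions become

$$h(x+y_0,y_1,\dots,y_{n-1},x),\qquad h(x,y_0,\dots,y_{n-2},x+y_{n-1}).$$

These are the restrictions of $h$ to the regions where its first variable is larger, respectively smaller, than its last, written in measure-preserving coordinates. Thus $V_n$ is a composition of unitary operators. ∎

From now on we use $V_{K-1}$ to regard $\psi^{\rm out}$ and $\psi^{\rm in}$ as elements of $\mathcal K$.

## 5 Exact solution of the two-electron system

### 5.1 The return operator

For $c\in\mathbb C_+^{K+1}$ and $w=(w_-,w_+)\in\mathbb C^2$, Lemma 4.1 shows that $\psi=\Phi_K(c)\otimes w$ lies in $D_{\max}$. Since $\tau=\tau_K+i\varsigma_{K+1}\partial_{x_K}-p\varsigma_{K+1}+m_2\beta_{K+1}$, we get

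$$\tau\psi=\Phi_K(c)\otimes\begin{pmatrix}c_K+p&m_2\\m_2&-\hat c_0-p\end{pmatrix}w. \tag{5.1}$$

By (4.2),

$$\psi^{\rm out}=w_-\,e(c_0,\dots,c_{K-1}),\qquad \psi^{\rm in}=e^{i\Theta}\frac{m_1}{c_0}\,w_+\,e(c_1,\dots,c_K). \tag{5.2}$$

Let $\operatorname{Im}z\ge0$. The matrix in (5.1) has the eigenvalue $z$, with eigenvector $w=\big(1,\ m_2/(z+p+\hat c_0)\big)$, exactly when

$$c_K=g_zc_0:=z-p-\frac{m_2^2}{z+p+\hat c_0}.$$

This number lies in $\mathbb C_+$. It is the Möbius action of the matrix of determinant one

$$g_z=\frac1{m_1m_2}\begin{pmatrix}z^2-p^2-m_2^2&-m_1^2(z-p)\\ z+p&-m_1^2\end{pmatrix}.$$

With these choices of $c_K$ and $w$, define

$$B_z\,e(c_0,\dots,c_{K-1})=\Phi_K(c)\otimes w,\qquad R(z)\,e(c_0,\dots,c_{K-1})=\frac{e^{i\Theta}}{J(g_z,c_0)}\,e(c_1,\dots,c_K).$$

Extend both maps to $\mathcal D$ by linearity and by differentiation in $c$. Then for $h\in\mathcal D$,

$$\tau B_zh=zB_zh,\qquad (B_zh)^{\rm out}=h,\qquad (B_zh)^{\rm in}=R(z)h. \tag{5.3}$$

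We call $R(z)$ the *return operator*. At a real energy $E$ it is the unitary operator

$$R(E)=e^{i\Theta}\,C\,\big(\rho(g_E)\otimes1\otimes\dots\otimes1\big). \tag{5.4}$$

Put

$$\kappa(E)=\tfrac12\operatorname{tr}g_E=\frac{E^2-p^2-m_1^2-m_2^2}{2m_1m_2},\qquad I=\{|\kappa|<1\},\qquad \Sigma=\{|\kappa|>1,\ E\ne\pm p\}.$$

The complement of $I\cup\Sigma$ in $\mathbb R$ is finite.

**Elliptic energies.** On $I$ write $\kappa=\cos\varphi$, where $0<|\varphi|<\pi$ and $\varphi$ has the sign of $E$. Then $E\mapsto\varphi$ is a diffeomorphism onto $(-\pi,\pi)\setminus\{0\}$. The point $c_*=(m_1^2+m_1m_2e^{i\varphi})/(E+p)\in\mathbb C_+$ is fixed by $g_E$, and $J(g_E,c_*)=e^{i\varphi}$.

Choose $\sigma_E\in SL(2,\mathbb R)$, smooth in $E$, with $\sigma_Ei=c_*$. Then $g_E=\sigma_Ek_\varphi\sigma_E^{-1}$. We set

$$T_E=\bigotimes_{j=0}^{K-1}\rho(\sigma_Ek_{j\varphi/K}).$$

**Hyperbolic energies.** On $\Sigma$ write $\kappa=\varepsilon\cosh\chi$, with $\varepsilon=\pm1$ and $\chi>0$. The fixed points of $g_E$ are the nonzero real numbers

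$$c_\pm=\frac{m_1^2+\varepsilon m_1m_2e^{\pm\chi}}{E+p},\qquad\text{and}\qquad J(g_E,c_\pm)=\varepsilon e^{\pm\chi}.$$

Let $\delta=|c_+-c_-|$ and $\varkappa=\operatorname{sgn}(c_+-c_-)$. The matrix

$$\sigma_E=\delta^{-1/2}\begin{pmatrix}-\varkappa c_-&c_+\\-\varkappa&1\end{pmatrix}\in SL(2,\mathbb R)$$

maps $0$ to $c_+$ and $\infty$ to $c_-$. Hence $g_E=\varepsilon\,\sigma_Ea_\chi\sigma_E^{-1}$. We set

$$T_E=\bigotimes_{j=0}^{K-1}\rho(\sigma_Ea_{j\chi/K}).$$

Applying (5.4) to product vectors now gives

$$T_E^*R(E)T_E=\begin{cases}e^{i\Theta}\,C\,\rho(k_{\varphi/K})^{\otimes K},&E\in I,\\[2pt] \varepsilon e^{i\Theta}\,C\,\rho(a_{\chi/K})^{\otimes K},&E\in\Sigma.\end{cases} \tag{5.5}$$

We take $\varepsilon=+1$ on $I$. The *couplings* are the real numbers $\alpha$ for which

$$\zeta_\alpha=\varepsilon e^{i(2\alpha/K-\Theta)}$$

is a $K$-th root of unity. They form the set $K\Theta/2+\pi\mathbb Z$ if $\varepsilon=1$, and $K(\Theta+\pi)/2+\pi\mathbb Z$ if $\varepsilon=-1$. Let $\mathcal Y_{\ell,\alpha}$, $\mathcal E_{N,\alpha}$ and $\mathcal M_\alpha$ be the $\zeta_\alpha$-eigenspaces of $C$ in $\mathcal Y_\ell$, $\mathcal E_N$ and $L^2(\Delta)$, respectively. The dependence on $\varepsilon$ is left implicit.

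### 5.2 Incoming and outgoing waves

Let $E\in\Sigma$ and $q_\pm=(c_\pm+\hat c_\pm)/2$. The two ways for two free electrons to have total energy $E$ and momentum $p$ are with momenta $-q_\pm$ and $p+q_\pm$.

Differentiating $c_\pm=g_Ec_\pm$ in $E$ gives

$$(1-e^{\mp2\chi})\,c_\pm'=1+\frac{m_2^2}{(E+p+\hat c_\pm)^2}>0 .$$

Since $c\mapsto c+\hat c$ has positive derivative,

$$q_+'(E)>0>q_-'(E). \tag{5.6}$$

So the sign $+$ describes receding electrons and the sign $-$ approaching ones. If $\varepsilon=1$, their relative rapidity is $\chi$.

Take $\nu_j$ as in (4.1) with $n=K$. Define linear maps $Y_\varsigma^\pm:\mathbb R^{K+1}\to\mathbb R^K$ by requiring, for all $d=(d_0,\dots,d_{K-1})$ and with $d_K:=d_0$,

$$d\cdot Y^\pm_\varsigma x=\delta\sum_{j=0}^Kx_j\Big(\frac{m_1^2}{c_\pm^2}\,e^{\mp2\chi\nu_j/K}d_{\nu_j}+e^{\mp2\chi(\nu_j+j)/K}d_{\nu_j+j}\Big). \tag{5.7}$$

These maps have nonnegative entries, and $|Y^\pm_\varsigma x|$ is comparable to $L$, locally uniformly in $E$. Put

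$$A^\pm_\varsigma=\delta^{K/2}e^{\mp(K-1)\chi/2}\Big(\frac{m_1}{c_\pm}\Big)^{\nu_{-1}}\times\begin{cases}1,&\varsigma_{K+1}=-,\\ m_2/(E+p+\hat c_\pm),&\varsigma_{K+1}=+.\end{cases}$$

Both $Y^\pm$ and $A^\pm$ depend only on $K$ and the free two-body kinematics. They do not depend on $\Theta$.

For a coupling $\alpha$ and $f\in\mathcal Y_{\ell,\alpha}$, let $\eta=\alpha/\chi$. The outgoing and incoming waves are

$$\Psi^\pm_E(x)_\varsigma=\mathbf 1_{\{L>1\}}\,A_\varsigma^\pm\,e^{iq_\pm L}\Big(\frac{|y|}2\Big)^{-K/2\pm i\eta}f\Big(\frac y{|y|}\Big),\qquad y=Y^\pm_\varsigma x. \tag{5.8}$$

For $p=0$ and $E>m_1+m_2$ we have $q_\pm=\pm k$ and $\delta=2k$, where $k$ is the relative momentum. Also $|y|/2=2kL\,(1+O(\chi))$ as $\chi\to0$. So (5.8) carries the usual Coulomb phase $\pm(kL+\eta\log2kL)$.

### 5.3 Main Result

**Theorem 5.1.** *Let $K\ge1$, $m_1,m_2>0$ and $\theta_1,\theta_2,p\in\mathbb R$. Assume that $p\neq0$ or $m_1\ne m_2$.*

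*(a) For $\alpha\in K\Theta/2+\pi\mathbb Z$ and $N\in K/2+\mathbb N_0$ with $0<|\alpha|<\pi N$, let*

$$E_{N,\alpha}=\operatorname{sgn}(\alpha)\sqrt{p^2+m_1^2+m_2^2+2m_1m_2\cos(\alpha/N)} .$$

*Let $\ell+n=N-K/2$, and let $f$ run through an orthonormal basis of $\mathcal Y_{\ell,\alpha}$. The functions*

$$B_ET_E\Big(f(y)L_n^{(2\ell+K-1)}(|y|)e^{-|y|/2}\Big),\qquad E=E_{N,\alpha}, \tag{5.9}$$

*are eigenfunctions of $H_p$ with eigenvalue $E$. Together they form an orthogonal basis of the spectral subspace of $I$. The eigenvalues are dense in $I$.*

*(b) On the orthogonal complement, $H_p$ is unitarily equivalent to multiplication by $E$ on $L^2(\mathbb R;\ell^2(\mathbb N))$ restricted to $E\in\Sigma$. In particular there are no other eigenvalues and there is no singular continuous spectrum.*

*(c) Let $u\in C_c^\infty(\Sigma)$ be supported in one component of $\Sigma$, let $\alpha$ be a coupling, and let $f\in\mathcal Y_{\ell,\alpha}$. There is a unique $\psi\in\mathcal H$ such that*

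$$\lim_{t\to-\infty}\Big\|e^{-itH_p}\psi-\int u(E)e^{-itE}\,\Psi_E^-\,dE\Big\|=0 .$$

*It satisfies*

$$\lim_{t\to+\infty}\Big\|e^{-itH_p}\psi-\int u(E)e^{-itE}\,S_{\ell,\alpha}(E)\,\Psi_E^+\,dE\Big\|=0,$$

*where*

$$S_{\ell,\alpha}(E)=(-i\varkappa)^K(-1)^\ell\,\frac{\Gamma(\ell+K/2-i\alpha/\chi)}{\Gamma(\ell+K/2+i\alpha/\chi)} . \tag{5.10}$$

*These states $\psi$ are total in the absolutely continuous subspace.*

**Remark 5.2.** If $p=0$ and $m_1=m_2$, then $g_0=-1$, and $0$ may be an additional eigenvalue. The proof shows that the theorem then holds on the orthogonal complement of $\ker H_0$.

**Remark 5.3.** Each function (5.9) is a polynomial in $x$ times $e^{i(c_*+\hat c_*)L/2}$. The simplest can be checked by hand. Take $K=1$, $p=0$, $m_1=m_2=m$ and $0<\Theta<\pi$. In the original gauge, with spinors written as $(\psi_-,\psi_+)$ and particles in spatial order,

$$e^{-mL\sin(\Theta/2)}\,\big(1,e^{i\Theta/2}\big)\otimes\big(e^{i(\theta_1-\Theta/2)},1\big)\otimes\big(1,e^{-i\Theta/2}\big)$$

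satisfies (3.2) and has energy $2m\cos(\Theta/2)$. This is the state $N=1/2$, $\alpha=\Theta/2$.

The proof of Theorem 5.1 has three steps.

- STEP 1. We express the spectral measure of $H_p$ through $R(E)$.
- STEP 2. We evaluate this measure with (5.5) and obtain a spectral representation of $H_p$.
- STEP 3. We identify the eigenfunctions and compute their behavior at large separation.

**Step 1 in the proof of Thm. 5.1.** Let $\operatorname{Im}z>0$ and $h\in\mathcal D$. By (3.4) and (5.3),

$$\operatorname{Im}z\,\|B_zh\|^2=\|h\|^2-\|R(z)h\|^2. \tag{5.11}$$

So $B_z$ and $R(z)$ extend to bounded operators on $\mathcal K$. By Lemma 3.1, (5.3) remains true for the extensions. The same lemma gives $\|h\|\le\mathrm{const}\,(1+|z|)\|B_zh\|$, so (5.11) implies $\|R(z)\|<1$.

The contractions $R(z)$ are holomorphic in $\mathbb C_+$ and strongly continuous up to $\mathbb R$, because this is true on each vector $e(c)$.

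For nonreal $z$ and $h\in\mathcal K$, there is exactly one $\psi\in D_{\max}$ with

$$\tau\psi=z\psi,\qquad \psi^{\rm out}-\psi^{\rm in}=h .$$

We denote it by $G(z)h$. Uniqueness follows from the self-adjointness of $H_p$. For $\operatorname{Im}z>0$ a solution is $B_z(1-R(z))^{-1}h$. For every nonreal $z$ a solution is

$$G(z)h=G(i)h+(z-i)(H_p-z)^{-1}G(i)h=(H_p-i)(H_p-z)^{-1}G(i)h. \tag{5.12}$$

Suppose that $\operatorname{Im}c_K>m_2$ and $\operatorname{Im}\hat c_0>m_2$. By Gershgorin's theorem, the matrix in (5.1) then has one eigenvalue in each open half-plane. If $w$ is one of its eigenvectors, we call $\psi=\Phi_K(c)\otimes w$ a *test vector*. Test vectors are integrable, and by Proposition 4.2 they are total in $\mathcal H$.

By (5.2), a test vector with eigenvalue $z$ has the form

$$\psi=G(z)h_\psi,\qquad h_\psi=\psi^{\rm out}-\psi^{\rm in}\in\mathcal D. \tag{5.13}$$

In view of (5.12), the subspace $G(i)\mathcal D$ is therefore cyclic for $H_p$.

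Let $\mu_h$ be $1+E^2$ times the spectral measure of the vector $G(i)h$. By (5.11) and (5.12), for $\operatorname{Im}z>0$,

$$\int\frac{\operatorname{Im}z}{|E-z|^2}\,d\mu_h(E)=\operatorname{Im}z\,\|G(z)h\|^2=\operatorname{Re}\Big\langle h,\frac{1+R(z)}{1-R(z)}h\Big\rangle. \tag{5.14}$$

Replace $R$ by $rR$ on the right, where $0<r<1$. The result is a bounded harmonic function that is continuous up to $\mathbb R$. It is the Poisson integral of its boundary values $\langle h,P_r(R(E))h\rangle$, where $P_r(e^{is})=\sum_{n\in\mathbb Z}r^{|n|}e^{ins}$.

As $r\uparrow1$, these harmonic functions converge pointwise to (5.14). By Helly's theorem and uniqueness in the Herglotz representation, the representing measures converge vaguely. Thus

$$\int u\,d\mu_h=\lim_{r\uparrow1}\frac1\pi\int u(E)\,\langle h,P_r(R(E))h\rangle\,dE,\qquad u\in C_c(\mathbb R). \tag{5.15}$$

**Step 2 in the proof of Thm. 5.1.** Let $h\in\mathcal D$. Let $\Pi_\zeta$ project onto the $\zeta$-eigenspace of $C$, and let $\Pi_N$ project onto $\mathcal E_N$. We use that $P_r(e^{is})\to2\pi\sum_{k\in\mathbb Z}\delta(s-2\pi k)$ as $r\uparrow1$.

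*The set $I$.* By (5.5) and (2.3),

$$\langle h,P_r(R(E))h\rangle=\sum_{N,\zeta}P_r\big(\zeta e^{i(\Theta-2N\varphi/K)}\big)\,\|\Pi_\zeta\Pi_NT_E^*h\|^2 .$$

Fix a compact subset of $I$. By (2.4), the norms decay geometrically in $N$, uniformly on this subset. The integral of the factor $P_r$ over the subset is bounded uniformly in $r$ and $N$, as the substitution $s=2N\varphi(E)/K$ shows. So we may pass to the limit in (5.15) term by term.

A term concentrates at the points where $N\varphi(E)$ is a coupling $\alpha$ with $\zeta_\alpha=\zeta$. These are the points $E_{N,\alpha}$. Hence on $I$,

$$\mu_h=\sum_{N,\alpha}\|\widehat h_{N,\alpha}\|^2\,\delta_{E_{N,\alpha}},\qquad \widehat h_{N,\alpha}=\Big(\frac K{N|\varphi'(E)|}\Big)^{1/2}\Pi_{\zeta_\alpha}\Pi_NT_E^*h\,\Big|_{E=E_{N,\alpha}}. \tag{5.16}$$

*The set $\Sigma$.* By (5.5) and the Mellin transform,

$$\langle h,P_r(R(E))h\rangle=\sum_\zeta\int P_r\big(\varepsilon\zeta e^{i(\Theta-2\chi\eta/K)}\big)\,\big\|\Pi_\zeta\widetilde{T_E^*h}(\eta)\big\|^2\,d\eta .$$

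By (2.6), the norm is continuous and decays exponentially in $\eta$, locally uniformly in $E$. The right side therefore converges, boundedly on compact subsets of $\Sigma$, to a sum over the points $\eta=\alpha/\chi$. Hence on $\Sigma$,

$$d\mu_h=\sum_\alpha\|\widehat h_\alpha(E)\|^2\,dE,\qquad \widehat h_\alpha(E)=\Big(\frac K\chi\Big)^{1/2}\Pi_{\zeta_\alpha}\widetilde{T_E^*h}(\alpha/\chi). \tag{5.17}$$

*The remaining points.* Let $E\notin I\cup\Sigma$. Then $g_E$ is parabolic or hyperbolic, since $g_E=\pm1$ occurs only for $E=p=0$ and $m_1=m_2$.

The operator $R(E)^K=e^{iK\Theta}\rho(g_E)^{\otimes K}$ is thus, up to a phase, unitarily equivalent to a nontrivial dilation or to multiplication by $e^{ib|y|}$ with $b\ne0$. So $R(E)$ has no eigenvectors.

Suppose that $H_p\psi=E\psi$. Applying (3.4) to $\psi$ and $B_Eh$ gives $\langle\psi^{\rm out},(1-R(E))h\rangle=0$ for all $h\in\mathcal D$. Hence $\psi^{\rm out}=\psi^{\rm in}=0$. Then (3.4) shows that $\psi$ is orthogonal to every test vector, so $\psi=0$. The finite set $\mathbb R\setminus(I\cup\Sigma)$ therefore carries no spectral measure.

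*The spectral representation.* By cyclicity and polarization, (5.16) and (5.17) define an isometry

$$U:\mathcal H\to\bigoplus_{N,\alpha}\mathcal E_{N,\alpha}\ \oplus\ \int_\Sigma^\oplus\Big(\bigoplus_\alpha\mathcal M_\alpha\Big)dE,\qquad UG(z)h=\frac{\widehat h}{E-z}. \tag{5.18}$$

It carries bounded functions of $H_p$ to multiplication by the same functions of $E$, where $E=E_{N,\alpha}$ on $\mathcal E_{N,\alpha}$. We show that $U$ is onto.

Distinct pairs $(N,\alpha)$ with the same energy $E$ have distinct $N$. The corresponding spaces $\mathcal E_{N,\alpha}$ are thus mutually orthogonal subspaces of $\mathcal D=T_E^*\mathcal D$. It follows from (5.16) that each of them lies in the range of $U$.

Next let $v$ lie in the continuous part and be orthogonal to the range. Use the vectors $h=e(c)$ for a countable dense set of $c$, and then continuity in $c$. For almost every $E$ we find that $v(E)\perp\widehat h(E)$ for all $h=T_Ee(d)$, $d\in\mathbb C_+^K$.

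By (2.6), replacing $d$ by $\lambda d$ with $\lambda>0$ multiplies $\widehat h_\alpha(E)$ by $\lambda^{-K/2+i\alpha/\chi}$. By uniqueness of Fourier coefficients in $\log\lambda$, each $v_\alpha(E)$ is orthogonal to $(-i\,d\cdot\omega)^{-K/2+i\alpha/\chi}$ for all $d$. The derivatives of this function at $d=(i,\dots,i)$ are nonzero multiples of all the monomials in $\omega$. Hence $v=0$.

So $U$ is unitary. The fiber $\bigoplus_\alpha\mathcal M_\alpha$ has infinite dimension, which proves (b).

**Step 3 in the proof of Thm. 5.1.** Let $\psi$ be a test vector with eigenvalue $z$. For real $E$ and $h\in\mathcal D$, (3.4) and (5.3) give

$$(E-\bar z)\,\langle\psi,B_Eh\rangle=2i\big(\langle\psi^{\rm out},h\rangle-\langle\psi^{\rm in},R(E)h\rangle\big). \tag{5.19}$$

*Bound states.* Let $v\in\mathcal E_{N,\alpha}$ and $E=E_{N,\alpha}$. By (5.5), $R(E)T_Ev=T_Ev$. Then (5.19), (5.13) and (5.18) give

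$$\langle\psi,B_ET_Ev\rangle=\frac{2i\,\langle T_E^*h_\psi,v\rangle}{E-\bar z}=2i\Big(\frac{N|\varphi'(E)|}K\Big)^{1/2}\langle U\psi,v\rangle .$$

Test vectors are total, so $B_ET_Ev$ is a nonzero multiple of $U^*v$. Together with (2.5), this proves the basis statement in (a).

For $\alpha\in K\Theta/2+K\pi\mathbb Z$ we have $1\in\mathcal Y_{0,\alpha}$. The ratios $\alpha/N$ obtained from these $\alpha$ are dense in $(-\pi,\pi)$. This completes (a).

*Generalized eigenfunctions.* Fix $\alpha$ and $f\in\mathcal Y_{\ell,\alpha}$, and let $E$ range over a compact subset of one component of $\Sigma$. All estimates below are uniform in $E$. With $\eta=\alpha/\chi$, put

$$h_\lambda(y)=f(\lambda y)e^{-\lambda|y|/2},\qquad \Psi_E=\int_0^\infty\lambda^{K/2-i\eta}\,B_ET_Eh_\lambda\,\frac{d\lambda}\lambda. \tag{5.20}$$

**Lemma 5.4.** *The integral (5.20) converges absolutely, uniformly in $x$, and*

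$$\Psi_E=2^\ell\,\Gamma(\ell+\tfrac K2-i\eta)\,\Psi_E^++(i\varkappa)^K(-2)^\ell\,\Gamma(\ell+\tfrac K2+i\eta)\,\Psi_E^-+r_E, \tag{5.21}$$

*where $r_E$ is bounded in $\mathcal H$.*

*Proof.* We have $h_\lambda=f(-2i\partial_d)\,e(\lambda d)$ at $d=(i,\dots,i)$. So we first study $B_ET_Ee(\lambda d)$, with $d$ in a compact subset of $\mathbb C_+^K$.

For $0\le j\le K$, and with $d_K=d_0$, put $d_j^+=e^{-2j\chi/K}\lambda d_j$ and $d_j^-=-1/d_j^+$. From the formula for $\sigma_E$, the vector $T_Ee(\lambda d)$ equals $e(c_0,\dots,c_{K-1})$ times

$$\prod_{j<K}\frac{\delta^{1/2}e^{-j\chi/K}}{1-\varkappa d_j^+}=\prod_{j<K}\frac{\delta^{1/2}e^{j\chi/K}}{1+\varkappa d_j^-}\cdot\frac{-\varkappa}{\lambda d_j},$$

where

$$c_j=c_++\frac{\delta\,d_j^+}{1-\varkappa d_j^+}=c_-+\frac{\delta\,d_j^-}{1+\varkappa d_j^-}.$$

The last formula also gives $c_K=g_Ec_0$. In particular $|B_ET_Ee(\lambda d)|\le\mathrm{const}\cdot\min(1,\lambda^{-K})$, which proves the convergence.

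Let $\lambda\le1$. We linearize the exponent in (4.1) at $c_+$ and evaluate the amplitudes at $c_+$. By (5.7), the result is

$$A_\varsigma^+\,e^{iq_+L}\,e(\lambda d)(Y_\varsigma^+x).$$

The amplitudes change by $O(\lambda)$ and the exponent by $O(\lambda^2L)$. The exact and linearized exponents both have real part at most $-b\lambda L$, for some $b>0$. The error is therefore $O\big((\lambda+\lambda^2L)e^{-b\lambda L}\big)$ pointwise. Its norm in $L^2(\mathbb R_+^{K+1})$ is $O(\lambda^{(1-K)/2})$, which is integrable on $(0,1)$ against $\lambda^{K/2}d\lambda/\lambda$.

Let $\lambda\ge1$. The same argument at $c_-$, with $1/\lambda$ in place of $\lambda$, gives the approximation

$$(i\varkappa)^KA_\varsigma^-\,e^{iq_-L}\,\big(W^{\otimes K}e(\lambda d)\big)(Y_\varsigma^-x).$$

Its error has norm $O(\lambda^{-K}\lambda^{(K-1)/2})$, which is integrable on $(1,\infty)$ against the same measure.

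Now apply $f(-2i\partial_d)$. By Section 2.2 and scaling, $W^{\otimes K}h_\lambda=(-1)^\ell\lambda^{-K}h_{1/\lambda}$. Substitute $\lambda\to1/\lambda$ in the integral over $(1,\infty)$. Up to a remainder bounded in $\mathcal H$, we find that $\Psi_E(x)_\varsigma$ equals

$$A_\varsigma^+e^{iq_+L}\int_0^1\lambda^{K/2-i\eta}h_\lambda(Y_\varsigma^+x)\frac{d\lambda}\lambda+(i\varkappa)^K(-1)^\ell A_\varsigma^-e^{iq_-L}\int_0^1\lambda^{K/2+i\eta}h_\lambda(Y_\varsigma^-x)\frac{d\lambda}\lambda .$$

On the bounded region $L\le1$ this expression is bounded, so that part belongs to the remainder. On $L>1$, extending the integrals to $(0,\infty)$ adds a function that decays exponentially in $L$. Finally,

$$\int_0^\infty\lambda^{K/2\mp i\eta}h_\lambda(y)\frac{d\lambda}\lambda=2^\ell\,\Gamma(\ell+\tfrac K2\mp i\eta)\Big(\frac{|y|}2\Big)^{-K/2\pm i\eta}f\Big(\frac y{|y|}\Big). \tag{5.22}$$

This gives (5.21). ∎

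*Wave packets.* Let $u$ be as in (c). The factor multiplying $e^{iq_\pm L}$ in (5.8) is $O\big(L^{-K/2}(1+\log L)\big)$, and so is its derivative in $E$.

By (5.6), when $\pm t\le0$ the phase $q_\pm L-tE$ has $E$-derivative of size at least $\mathrm{const}\,(L+|t|)$. We integrate by parts once in $E$. The volume element on $\mathbb R_+^{K+1}$ is proportional to $L^KdL$, so

$$\Big\|\int u\,e^{-itE}\,\Psi_E^\pm\,dE\Big\|^2\le\mathrm{const}\int_1^\infty\frac{(1+\log L)^2}{(L+|t|)^2}\,dL,\qquad \pm t\le0. \tag{5.23}$$

Taking $t=0$ and using Lemma 5.4, we see that $\psi_u=\int u(E)\Psi_E\,dE$ belongs to $\mathcal H$.

We now compute $U\psi_u$. By (5.5) and the definition of $\zeta_\alpha$,

$$R(E)T_Eh_\lambda=e^{2i\alpha/K-\chi}\,T_Eh_{\lambda'},\qquad \lambda'=e^{-2\chi/K}\lambda .$$

Since $\eta=\alpha/\chi$, the prefactor is exactly cancelled when we change variables from $\lambda$ to $\lambda'$ in the measure $\lambda^{K/2-i\eta}d\lambda/\lambda$.

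Integrate (5.19), with $h=T_Eh_\lambda$, against this measure. All integrals converge absolutely, because $\psi$ is integrable and $\langle h',T_Eh_\lambda\rangle=O(\min(1,\lambda^{-K}))$ for $h'\in\mathcal D$. Using (5.22), (5.17) and (5.18), we obtain

$$\langle\psi,\Psi_E\rangle=\frac{2i}{E-\bar z}\int_0^\infty\lambda^{K/2-i\eta}\langle T_E^*h_\psi,h_\lambda\rangle\frac{d\lambda}\lambda=b(E)\,\big\langle(U\psi)_\alpha(E),f\big\rangle_{L^2(\Delta)},$$

where

$$b(E)=2i\,(2\pi\chi/K)^{1/2}\,2^{\ell+K/2-i\eta}\,\Gamma(\ell+K/2-i\eta)\ne0 .$$

Test vectors are total. Hence $U\psi_u$ is the function $u(E)b(E)f$ in the $\alpha$-th summand of the continuous part of (5.18), and is zero in all other summands.

This has two consequences. First, by (2.5), the vectors $\psi_u$ are total in the absolutely continuous subspace as $u,\alpha,\ell,f$ vary. Second,

$$e^{-itH_p}\psi_u=\int u(E)e^{-itE}\,\Psi_E\,dE .$$

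Insert (5.21) in this formula. The contribution of $r_E$ tends to zero in $\mathcal H$ as $|t|\to\infty$, by the Riemann–Lebesgue lemma for Bochner integrals. By (5.23), the contribution of $\Psi_E^\pm$ tends to zero as $t\to\mp\infty$.

Divide $u$ by the coefficient of $\Psi_E^-$ in (5.21), which is smooth and has no zeros. We obtain both limits in (c), with $S_{\ell,\alpha}$ equal to the ratio of the two coefficients in (5.21). That ratio is (5.10). Uniqueness of $\psi$ follows from the unitarity of $e^{-itH_p}$. This completes the proof of Theorem 5.1. ∎

## 6 Summary and Outlook

Any fixed number of photons, confined between two Dirac particles and interacting with them only on contact, produces an exactly solvable relativistic Coulomb problem. The same coupling $\alpha$ governs the bound state masses and the scattering phases, and it is conserved in scattering.

The relation between phases and charge conjectured in [FLT] therefore holds, with one qualification. The phases do not select a single charge. They select an arithmetic progression of couplings, and the state of the photons selects one of them. For the system of [FLT], where the Pauli principle gives $\theta_1=\theta_2=\theta$, the couplings of two positive-energy electrons are $\alpha\in\theta+\pi\mathbb Z$. The bound state masses are $2m\cos\big(\alpha/(2n+1)\big)$, with $n\in\mathbb N_0$ and $0<|\alpha|<\pi(n+\tfrac12)$.

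Several questions remain open. We have not treated photons outside the electron pair, which would scatter off the bound states and could change their quantum numbers. With three or more electrons, the momentum of an inner electron is a difference of two cumulative momenta, and our reduction to a single Möbius map does not apply. It would also be interesting to know whether boundary conditions that create and annihilate photons can single out one value of $\alpha$.
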